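\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{{\mathbb E}}
\newcommand{\C}{{\mathbb C}}

\begin{document}

\title[Resolvent conditions and uniform convexity]
{Resolvent conditions and growth of powers of operators on uniformly convex spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 47A35, 47A10, 46B20}
\keywords{Kreiss resolvent condition, uniform convexity, UMD spaces, Ces\`aro boundedness, type and cotype}

\begin{abstract}
We give a short proof of Cuny's estimate $\|T^n\|=O(n/(\log n)^{1/s})$ for Kreiss bounded operators on UMD spaces. Instead of using Fourier multipliers, we examine one harmonic function at a point where its weighted norm is maximal. The argument gives the stronger bound $O(n^{1-\varepsilon})$, recently obtained by Arnold for UMD spaces, on every space with an equivalent uniformly convex norm.
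\end{abstract}

\maketitle

\section{Introduction}

This note is about the size of $\|T^n\|$ when $T$ is a bounded operator on a complex Banach space $X$ satisfying a resolvent condition. Our aim is an elementary proof of the theorem of Cuny \cite[Theorem 3.1]{Cu} on UMD spaces. We begin with the conditions involved.

\medskip

The operator $T$ is {\it Kreiss bounded} if, for some $K>0$, its resolvent exists and satisfies $\|(\lambda I-T)^{-1}\|\le K/(|\lambda|-1)$ whenever $|\lambda|>1$. With $z=1/\lambda$, this reads
\begin{equation}\label{kreiss}
\|(I-zT)^{-1}\|\le \frac{K}{1-|z|}\qquad \forall\, |z|<1 .
\end{equation}
It is {\it uniformly Kreiss bounded} if all the partial sums of $\sum_k z^kT^k$ obey such a bound. It is {\it absolutely Ces\`aro bounded} if, for some $A>0$,
\begin{equation}\label{acb}
\sum_{k=0}^{n-1}\|T^kx\|\le An\|x\|\qquad \forall\, x\in X,\ n\ge 1 .
\end{equation}

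\medskip

Suppose that $T$ is Kreiss bounded. One always has $\|T^n\|=O(n)$, see \cite{LN}, and Shields \cite{Sh} showed that linear growth occurs. On Hilbert spaces, the bound $O(n/\sqrt{\log n})$ is due to Cohen, Cuny, Eisner and Lin \cite{CCEL} and to Bonilla and M\"uller \cite{BM}. On UMD spaces, Cuny \cite{Cu} obtained $O(n/(\log n)^{1/s})$, where $s$ is the smaller of the cotypes of $X$ and $X^*$. His proof uses the vector-valued multiplier theorems of Riesz, Stechkin and Littlewood--Paley, together with duality.

The closest work to ours is that of Arnold \cite[Theorem 1.4]{A1}, who improved this to $O(n^{1-\varepsilon})$, with $\varepsilon>0$ depending on $K$ and on the UMD space. He compares the Fourier norms of dyadic blocks of an orbit by a triangular estimate, applies a lower Fourier decomposition (see \cite{DLV}), and iterates over the scales. Thus both proofs rest on Fourier analysis in UMD spaces.

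\medskip

In Section 2 we prove the bound $O(n^{1-\varepsilon})$ from an algebraic identity and the definition of uniform convexity. No multiplier theorem, dyadic decomposition, duality or iteration is needed. The UMD property serves only to provide a uniformly convex norm, and we include Pisier's short construction of that norm. The result therefore also covers uniformly convex spaces that are not UMD, for which we have not found it in the literature.

Some ingredients have a history. The bound \eqref{mobius} below is the M\"obius boundedness studied by Shields \cite{Sh}. Maximizing a function weighted by the distance to the boundary is a classical device, familiar from proofs of Bloch's theorem. The connection between uniform convexity and gradients of Poisson integrals appears in the work of Xu \cite{Xu}.

Section 3 is independent of Section 2. It gives a short proof of the other growth theorem of \cite{Cu}, which concerns absolutely Ces\`aro bounded operators.

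\section{Powers of Kreiss bounded operators}

Throughout, $(\varepsilon_k)$ denotes a sequence of independent Rademacher variables.

\medskip

{\bf Definition.} The space $X$ has {\it cotype} $q\in[2,\infty)$ if there is $C>0$ such that $\sum_k\|x_k\|^q\le C\,\E\|\sum_k\varepsilon_kx_k\|^q$ for all finite families in $X$. It is {\it UMD} if, for each $1<q<\infty$, there is $C>0$ such that $\E\|\sum_k\pm d_k\|^q\le C\,\E\|\sum_kd_k\|^q$ for all choices of signs and all finite sequences of $X$-valued martingale differences. Every UMD space has finite cotype \cite{HNVW}.

\medskip

{\bf Definition.} A norm is {\it uniformly convex} if for every $\eta>0$ there is $\delta\in(0,1]$ such that, for all $a,b\in X$,
\begin{equation}\label{uc}
\max(\|a+b\|,\|a-b\|)\le(1+\delta)\|a\|\quad\Longrightarrow\quad \|b\|\le\eta\|a\| .
\end{equation}
This is the usual definition, written for the segment with endpoints $a\pm b$.

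\medskip

The next proposition and its proof are due to Pisier \cite{Pi}. It is not needed for $L^p$, $1<p<\infty$, whose own norm is uniformly convex.

\begin{proposition}\label{renorm}
Every UMD space has an equivalent uniformly convex norm.
\end{proposition}

\begin{proof}
Let $X$ be UMD with cotype $q<\infty$. Consider martingales $f_0,\dots,f_m$ on finite probability spaces, with $f_0=x$ constant, and put $d_k=f_k-f_{k-1}$. Cotype, applied pointwise, and the UMD property give $\sum_k\E\|d_k\|^q\le C\,\E\|f_m-x\|^q$. Since also $\|x\|^q\le\E\|f_m\|^q$, there is a constant $B$ such that
$$
\|x\|^q+\sum_{k=1}^m\E\|d_k\|^q\le B\,\E\|f_m\|^q .
$$
Let $\Phi(x)$ be the infimum of $B\,\E\|f_m\|^q-\sum_k\E\|d_k\|^q$ over all such martingales starting at $x$. Then $\|x\|^q\le\Phi(x)\le B\|x\|^q$, and $\Phi(\lambda x)=|\lambda|^q\Phi(x)$ for $\lambda\in\C$. A martingale starting at $a$ may first move to $a\pm b$ with equal probabilities, and then follow any martingale starting there. Hence
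\begin{equation}\label{phi}
\Phi(a)+\|b\|^q\le\tfrac12\big(\Phi(a+b)+\Phi(a-b)\big).
\end{equation}
So $\Phi$ is midpoint convex and locally bounded, hence convex, and $\Phi^{1/q}$ is an equivalent norm. If $\Phi(a\pm b)\le(1+\delta)^q\Phi(a)$, then \eqref{phi} gives $\Phi(b)\le B((1+\delta)^q-1)\Phi(a)$. This yields \eqref{uc} for the new norm.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $T$ be a Kreiss bounded operator on a Banach space $X$ with an equivalent uniformly convex norm. Then $\|T^n\|=O(n^{1-\varepsilon})$ for some $\varepsilon>0$.
\end{theorem}

\begin{proof}
We may assume that the norm itself is uniformly convex. With $K$ as in \eqref{kreiss}, put $M=1+2K\|T\|$ and $\eta=1/(16M)$. Take $\delta$ as in \eqref{uc}, and define $\varepsilon\in(0,1]$ by $2^\varepsilon=1+\delta$.

Fix $n\ge2$ and a unit vector $x$, and put $S=(1-1/n)T$. The function $G(z)=(I-zS)^{-1}$ is holomorphic near the closed unit disc. For $|z|<1$, \eqref{kreiss} gives $\|G(z)\|\le Kn$ and $\|G(z)\|\le K/(1-|z|)$. By the second bound,
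\begin{equation}\label{mobius}
\|G(z)(S-\bar zI)\|=\|(1-|z|^2)G(z)S-\bar zI\|\le M .
\end{equation}
Define
$$
P(w)=\sum_{k=0}^n w^kS^{n-k}x,\qquad u(z)=P(\bar z)+zG(z)S^{n+1}x .
$$
Then $u$ is harmonic near the closed disc, and $u(0)=S^nx$.

\medskip

We first bound $u$ by its derivative $P'(\bar z)$. We have $(S-wI)P(w)=S^{n+1}x-w^{n+1}x$, and differentiation gives $P(w)=(S-wI)P'(w)+(n+1)w^nx$. Using these two relations in turn,
\begin{align*}
(I-zS)u(z)&=(1-|z|^2)P(\bar z)+|z|^2\bar z^nx\\
&=(1-|z|^2)(S-\bar zI)P'(\bar z)+\big(1+n(1-|z|^2)\big)\bar z^nx .
\end{align*}
Apply $G(z)$ and write $d=1-|z|$. Since $1-|z|^2\le2d$ and $|z|^n\le e^{-nd}$, we get from \eqref{mobius} that
\begin{equation}\label{reverse}
\|u(z)\|\le 2Md\,\|P'(\bar z)\|+Kn(1+2nd)e^{-nd}\qquad\forall\,|z|<1 .
\end{equation}

\medskip

Now choose $z$ at which $(1-|z|)^\varepsilon\|u(z)\|$ attains its maximum over the closed disc. This function vanishes on the unit circle, so we may take $|z|<1$. Put
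$$
d=1-|z|,\qquad a=u(z),\qquad g(t)=u\big(z+\tfrac d2e^{it}\big).
$$
The points $z+\frac d2e^{it}$ are at distance at least $d/2$ from the unit circle. By maximality, $\|g(t)\|\le2^\varepsilon\|a\|=(1+\delta)\|a\|$ for all $t$. Let $\E$ denote the mean over $t\in[0,2\pi]$. The Taylor expansions of the two terms of $u$ give
$$
\E\, g=a,\qquad \E(e^{it}g)=\tfrac d2P'(\bar z).
$$
Let $h$ be $\cos$ or $\sin$. Since $1\pm h$ are nonnegative with mean $1$,
$$
\|a\pm\E(hg)\|=\|\E((1\pm h)g)\|\le(1+\delta)\|a\| ,
$$
and \eqref{uc} gives $\|\E(hg)\|\le\eta\|a\|$. Therefore $\frac d2\|P'(\bar z)\|\le2\eta\|a\|$.

\medskip

At this point $z$, the first term on the right of \eqref{reverse} is thus at most $8M\eta\|a\|=\|a\|/2$. Hence $\|a\|\le2Kn(1+2nd)e^{-nd}$. Using maximality once more, and writing $\tau=nd$,
$$
\|S^nx\|=\|u(0)\|\le d^\varepsilon\|a\|\le2Kn^{1-\varepsilon}\,\tau^\varepsilon(1+2\tau)e^{-\tau}\le8Kn^{1-\varepsilon},
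$$
because $\tau^\varepsilon(1+2\tau)\le(1+\tau)(1+2\tau)\le4e^\tau$. As $(1-1/n)^n\ge1/4$, we conclude that $\|T^n\|\le32Kn^{1-\varepsilon}$.
\end{proof}

We recover Theorem 3.1 and Corollary 3.2 of \cite{Cu}.

\begin{corollary}\label{umd}
Let $T$ be Kreiss bounded on a UMD space $X$. Suppose that $X$ and $X^*$ have finite cotypes $q$ and $q^*$, and let $s=\min(q,q^*)$. Then
$$
\|T^n\|=O\big(n/(\log n)^{1/s}\big),
$$
and so $\|T^n\|=o(n)$. On $L^p$, $1<p<\infty$, one has $\|T^n\|=O(n/\sqrt{\log n})$.
\end{corollary}

\begin{proof}
By Proposition \ref{renorm} and Theorem \ref{main}, $\|T^n\|=O(n^{1-\varepsilon})$. This is $O(n/(\log n)^\beta)$ for every $\beta>0$.
\end{proof}

\begin{remark}
1. The function $u$ is the Poisson integral of $\gamma\mapsto\gamma^{-n}(I-\gamma S)^{-1}x$, $|\gamma|=1$. This explains its choice, but is not used in the proof.

2. The exponent $\varepsilon$ must depend on $T$. Indeed, Kreiss bounded operators on Hilbert spaces can grow like $n^\beta$ for any $\beta<1$, see \cite{BM}.

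3. Some uniformly convex spaces are not UMD \cite{HNVW}, so the hypothesis of Theorem \ref{main} is strictly weaker than that of \cite{Cu} and \cite{A1}.
\end{remark}

\begin{corollary}
Let $T$ be uniformly Kreiss bounded on a space with an equivalent uniformly convex norm. Then $\gamma T$ is mean ergodic whenever $|\gamma|=1$.
\end{corollary}

\begin{proof}
The space is reflexive, the Ces\`aro averages of $\gamma T$ are bounded \cite{MSZ}, and $\|T^n\|/n\to0$ by Theorem \ref{main}. The mean ergodic theorem applies.
\end{proof}

\section{Powers of absolutely Ces\`aro bounded operators}

{\bf Definition.} The space $X$ has {\it type} $p\in[1,2]$ if there is $C>0$ such that $\E\|\sum_k\varepsilon_kx_k\|^p\le C\sum_k\|x_k\|^p$ for all finite families in $X$.

\medskip

We use two standard facts, for which see \cite[Chapter 6]{HNVW2}. The {\it contraction principle} says that $\E\|\sum_k t_k\varepsilon_kx_k\|\le\E\|\sum_k\varepsilon_kx_k\|$ when all $t_k\in[0,1]$. {\it Kahane's inequality} says that $\E\|\sum_k\varepsilon_kx_k\|^r\le C_r(\E\|\sum_k\varepsilon_kx_k\|)^r$ for $1\le r<\infty$.

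The following is \cite[Theorem 2.3]{Cu}. We keep Cuny's idea of averaging translates of a Rademacher sum, but state it as a single covering inequality, which gives both parts without duality. For $p>1$, Arnold \cite[Theorem 5.2]{A2} has replaced the logarithmic gain by a power. His proof starts from \eqref{random} and uses a similar comparison of blocks.

\begin{theorem}
Let $T$ be absolutely Ces\`aro bounded on a space $X$ of type $p\in[1,2]$. Then $\|T^n\|=O(n^{1/p})$, and there is $C>0$ such that
\begin{equation}\label{random}
\E\Big\|\sum_{k=0}^{n-1}\varepsilon_kT^kx\Big\|^p\le Cn\|x\|^p\qquad\forall\,x\in X,\ n\ge1 .
\end{equation}
If $X$ also has cotype $q<\infty$, then $\|T^n\|=O(n^{1/p}/(\log n)^{1/q})$, and there is $C>0$ such that
\begin{equation}\label{orbit}
\sum_{k=0}^{n-1}\|T^kx\|^q\le Cn^{q/p}\|x\|^q\qquad\forall\,x\in X,\ n\ge1 .
\end{equation}
\end{theorem}

\begin{proof}
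Fix a unit vector $x$. The constants $C$ below do not depend on $x$, $m$ or $n$, and intervals are intervals of integers. For a finite set $J$ of nonnegative integers, put $\rho(J)=\E\|\sum_{k\in J}\varepsilon_kT^kx\|$. Then $\rho$ is subadditive on disjoint sets and, by the contraction principle, increasing.

Suppose that each point of a set $F$ lies in at least $m/2$ of the translates $J+j$, $0\le j<2m$. The contraction principle, the triangle inequality and \eqref{acb} give
\begin{align*}
\frac m2\,\rho(F)&\le\E\Big\|\sum_{j<2m}\sum_{k\in J+j}\varepsilon_kT^kx\Big\|\le\sum_{j<2m}\rho(J+j)\\
&=\E\sum_{j<2m}\Big\|T^j\sum_{k\in J}\varepsilon_kT^kx\Big\|\le2mA\,\rho(J).
\end{align*}
Thus
\begin{equation}\label{cover}
\rho(F)\le4A\,\rho(J).
\end{equation}

First take $J=\{0\le k<m:\|T^kx\|\le2A\}$. By \eqref{acb}, $J$ has at least $m/2$ elements, so \eqref{cover} holds with $F=[m,2m)$. Type $p$ gives $\rho(J)\le Cm^{1/p}$. Summing over the powers of two $m\le n$, and adding $\rho(\{0\})=1$, we obtain
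\begin{equation}\label{rho}
\rho([0,n])\le Cn^{1/p}\qquad\forall\,n\ge1 .
\end{equation}
Since $\|T^nx\|=\rho(\{n\})$, this gives $\|T^n\|=O(n^{1/p})$. With Kahane's inequality it also gives \eqref{random} and, if $X$ has cotype $q$, \eqref{orbit}.

Finally, assume that $X$ has cotype $q$. Let $n\ge2$ and $L=\lfloor\log_2n\rfloor$. The intervals $J_\ell=(n-2^{\ell+1},n-2^\ell]$, $0\le\ell<L$, are disjoint subsets of $[0,n]$. By \eqref{cover} with $F=\{n\}$ and $m=2^\ell$, we have $\|T^nx\|\le4A\rho(J_\ell)$. The sums $\xi_\ell=\sum_{k\in J_\ell}\varepsilon_kT^kx$ are independent and symmetric, so changing their signs does not alter their joint law. Cotype, Kahane's inequality and \eqref{rho} therefore give
$$
L\|T^nx\|^q\le(4A)^q\sum_{\ell<L}\E\|\xi_\ell\|^q\le C\,\E\Big\|\sum_{\ell<L}\xi_\ell\Big\|^q\le C'n^{q/p},
$$
which is the remaining estimate.
\end{proof}

\end{document}
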